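\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Drig}{\mathbf{D}^{\dagger}_{\mathrm{rig}}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Lan}{L_{p,\mathrm{an}}}
\newcommand{\Lalg}{L_{p,\mathrm{alg}}}

\begin{document}

\title{Critical $p$-adic $L$-functions without big zeta elements}
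\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A critical-slope refinement of a newform has two $p$-adic $L$-functions, one
from overconvergent modular symbols and one from Kato's zeta element. We give a
short proof of Hansen's theorem that they are equal when the local Galois
representation at $p$ is indecomposable. No family of zeta elements is needed.
Since global Iwasawa cohomology has rank one, almost any class over a Coleman
family yields a divisibility between the two functions, and a comparison of
growth rates turns this divisibility into an equality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Zeta elements and families}

The $p$-adic $L$-function of a modular form has two origins. Modular symbols
produce it from period integrals, and make it computable. Kato's Euler system
\cite{Kato} produces it from Galois cohomology, and ties it to the Selmer groups
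of the Birch--Swinnerton-Dyer conjecture. Usually the two constructions agree
because they interpolate the same numbers. At critical slope these numbers no
longer determine the function, and Pollack and Stevens raised the problem of
comparing the two \cite[Remark 9.7]{PS}. Lei, Loeffler and Zerbes solved it for
CM forms \cite{LLZcrit}, and Hansen solved it for all forms whose Galois
representation is indecomposable at $p$ \cite[Theorem 1.2.1]{Han}.

In this article we reprove Hansen's theorem, in the same generality, by a
shorter route. His proof rests on an interpolation of Kato's zeta elements over
the eigencurve. Such interpolations have also been constructed by Wang
\cite{Wang} and by Benois and B\"uy\"ukboduk \cite{BB1,BB2}, and over
deformation spaces by Colmez and Wang \cite{CW}. Every earlier proof of the
theorem known to us passes through one of them. We neither construct nor quote
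such a family. We use Kato's classes one form at a time, and need no relation
between the classes of different forms. \'Etale overconvergent cohomology,
Chern class maps in families, the removal of auxiliary Euler factors, and growth
estimates in families all drop out of the argument.

The closest earlier work is that of Ochiai \cite{Och}. Under hypotheses on the
residual representation, he uses the analytic two-variable $p$-adic $L$-function
and the Coleman map of \cite{NO} to glue Kato's classes over a Coleman family.
The idea of letting the analytic function control Kato's classes at classical
points is his. The plan of approaching a critical-slope point through points of
small slope, and the form of the regulator in \S\ref{ss:reg}, are taken from
\cite{Han}. Our observation is that nothing has to be glued. It is enough to
carry a \emph{divisibility} to the limit, and the divisibility comes from
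Nakayama's lemma.

\subsection{The comparison at critical slope}\label{ss:main}

Fix an odd prime $p$, an isomorphism $\mathbf{C}\simeq\overline{\Q}_p$, and an
integer $N\geq1$ prime to $p$. Put
$\Gamma=\mathrm{Gal}(\Q(\zeta_{p^\infty})/\Q)\cong\Z_p^\times$, and let $\sX$ be
the rigid space of continuous characters of $\Gamma$.

Let $f\in S_k(\Gamma_1(N))$ be a newform of weight $k\geq2$ and character
$\varepsilon$, with a choice of periods $\Omega_f^\pm$. Let $V_f$ be its Galois
representation, on which a geometric Frobenius at $\ell\nmid Np$ has trace
$a_\ell(f)$. A \emph{refinement} of $f$ is a pair $\ff=(f,\alpha)$ with $\alpha$
a root of $Z^2-a_p(f)Z+\varepsilon(p)p^{k-1}$. It has \emph{small slope} if
$v_p(\alpha)<k-1$, and \emph{critical slope} if $v_p(\alpha)=k-1$. We call it
\emph{noncritical} if it has small slope or $V_f|G_{\Qp}$ is indecomposable.

A noncritical refinement has an analytic $p$-adic $L$-function $\Lan(\ff)$,
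defined by modular symbols \cite{MTT,PS,Bel}, and an algebraic one $\Lalg(\ff)$,
whose definition we recall in \S\ref{ss:kato}. Both are analytic functions on
$\sX$ with growth of order at most $v_p(\alpha)$. They are normalized so that
\begin{equation}\label{eq:int}
\Lan(\ff)(t^j\eta)=\Lalg(\ff)(t^j\eta)
=\frac{p^{n(j+1)}}{\alpha^{n}}\cdot
\frac{j!\,L(j+1,f\otimes\eta^{-1})}{(2\pi i)^{j+1}\,\tau(\eta^{-1})\,\Omega_f^\pm}
\end{equation}
for $0\leq j\leq k-2$ and $\eta$ of conductor $p^n>1$, where $\tau$ is the Gauss
sum and $\pm1=(-1)^j\eta(-1)$; see \cite[\S1.1]{LZ} for a summary. For small
slope these properties force $\Lan(\ff)=\Lalg(\ff)$
(\cite{Vis}, \cite[Theorem 16.6]{Kato}).

\begin{thm}[Hansen]\label{main}
Let $\ff=(f,\alpha)$ be a refinement of critical slope, and suppose that
$V_f|G_{\Qp}$ is indecomposable. Then $\Lan(\ff)=\Lalg(\ff)$.
\end{thm}

We deduce this from a statement which looks much weaker.

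\begin{thm}\label{div}
Let $\ff$ be as in Theorem \ref{main}. On each connected component of $\sX$
there is a nonzero bounded analytic function $q$ such that $\Lalg(\ff)$ divides
$q\Lan(\ff)$.
\end{thm}

Here is the idea. Put $\ff$ in a Coleman family $(\ff_y)$ with $\ff_0=\ff$, and
take \emph{any} global Iwasawa cohomology class $c$ over the family whose
specialization $c_0$ is not torsion. The cohomology has rank one, so up to a
factor that varies analytically with $y$, Kato's class at a classical point $y$
is a multiple of $c_y$. Up to the same factor, the regulator of $c_y$ therefore
divides $\Lalg(\ff_y)$, which equals $\Lan(\ff_y)$ when the slope is small.
Letting $y$ tend to $0$ gives Theorem \ref{div}. Next, \eqref{eq:int} shows that
$\Lalg(\ff)$ grows at least as fast as $\Lan(\ff)$. The quotient
$q\Lan(\ff)/\Lalg(\ff)$ is thus bounded. It agrees with $q$ at infinitely many
points, so it equals $q$.

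Besides the constructions of the two functions, we quote Kato's computation of
the rank of Iwasawa cohomology, the two-variable analytic $L$-function on the
eigencurve, the general theory of families of $(\varphi,\Gamma)$-modules, and
the nonvanishing of twisted $L$-values. All of these predate \cite{Han} and are
quoted there too.

\subsection*{Notation}

Let $E$ be a sufficiently large finite extension of $\Qp$, with ring of integers
$\cO$. Both theorems can be checked on one component of $\sX$ at a time. We
therefore fix a character $\omega$ of $\mu_{p-1}\subset\Gamma$, and \emph{replace
all functions on $\sX$ and all Iwasawa cohomology groups by their
$\omega$-parts}. The corresponding component of $\sX$ is the open unit disc with
coordinate $T=\chi(1+p)-1$. Let $\sH\subset E[[T]]$ be its ring of analytic
functions, and put $\Lambda=\cO[[T]]$.

The ring $\sH$ is complete for the family of norms
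$|\sum g_iT^i|_r=\max_i|g_i|r^i$, $0<r<1$. These norms are multiplicative and
nondecreasing in $r$, and $|g(t)|\leq|g|_{r}$ when $|t|=r$. Put
$r_m=|\zeta_{p^m}-1|$ for $m\geq1$. A function $g$ has growth of order at most
$h$ if $|g|_{r_m}=O(p^{mh})$. The functions of order $0$ are the bounded ones,
and they form the ring $\Lambda[1/p]$. By Weierstrass preparation, a nonzero
bounded $g$ has finitely many zeros, and $|g(t)|$ tends to a positive limit as
$|t|\to1$.

For a compact module $M$ over $G_{\Q,Np\infty}$ we put
$H^i_\Iw(\Q,M)=\varprojlim_m H^i(G_{\Q(\zeta_{p^m}),Np\infty},M)$, and we define
$H^i_\Iw(\Qp,M)$ similarly. For a representation over $E$ or over an affinoid
algebra, we take the Iwasawa cohomology of a stable lattice and invert $p$. A
subscript $y$ denotes specialization at a point $y$.

\section{Background on zeta elements and Coleman families}

\subsection{Kato's construction}\label{ss:kato}

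Let $\sR_E$ be the Robba ring in the variable $\pi$, and let $\sR_E^+$ be the
subring of functions on the disc $|\pi|<1$. The Mellin transform $\sM$ is a
$\Gamma$-equivariant topological isomorphism from $\sH$ onto the $\omega$-part
of $(\sR_E^+)^{\psi=0}$.

Let $\bg=(g,\alpha_\bg)$ be a noncritical refinement defined over $E$. We have
$\mathbf{D}_{\mathrm{crys}}(V_g)=\Drig(V_g)^{\Gamma=1}$ by \cite{Ber02}, and
\[
D_\bg=\Drig(V_g)^{\Gamma=1,\,\varphi=\alpha_\bg}
\]
is a line, since weak admissibility prevents $\varphi$ from being a scalar.
Fontaine's isomorphism \cite{CC} embeds $H^1_\Iw(\Qp,V_g^*)$ in
$\Drig(V_g^*)^{\psi=1}$. For $z\in H^1_\Iw(\Qp,V_g^*)$ and $v\in D_\bg$, the
element $\langle(1-\varphi)z,v\rangle$ of $\sR_E$ lies in $(\sR_E^+)^{\psi=0}$,
and the $v$-component of Perrin-Riou's regulator is
\begin{equation}\label{eq:log}
\Log_v(z)=\sM^{-1}\langle(1-\varphi)z,v\rangle\in\sH
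\end{equation}
(see \cite{Ber03,LLZ}). This is $\Lambda[1/p]$-linear in $z$ and $E$-linear in
$v$. We apply it to global classes by restricting them to $G_{\Qp}$.

Kato attaches to $g$ and its periods a zeta element
$\mathbf{z}_g\in H^1_\Iw(\Q,V_g^*)$; it is a Tate twist of the class of
\cite[Theorem 12.5]{Kato} for the complex conjugate of $g$. By definition,
\begin{equation}\label{eq:alg}
\Lalg(\bg)=\Log_{v_\bg}(\mathbf{z}_g)
\end{equation}
for a suitably normalized basis $v_\bg$ of $D_\bg$ \cite[\S16]{Kato}. The
normalization matters to us only through \eqref{eq:int}.

\begin{thm}[{Kato \cite[Theorem 12.4]{Kato}}]\label{rank}
Let $M$ be a Galois-stable $\cO$-lattice in $V_g^*$. Then $H^1_\Iw(\Q,M)$ and
$H^2_\Iw(\Q,M)$ are finitely generated $\Lambda$-modules, of ranks one and zero
respectively.
\end{thm}

Kato works with \'etale cohomology over $\Z[1/p]$. Allowing ramification at the
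primes dividing $N$ introduces local terms that are finitely generated over
$\cO$, so it does not change the ranks. We need this theorem only for $g=f$.

\subsection{A Coleman family}

From now on $\ff=(f,\alpha)$ is as in Theorem \ref{main}. Put
$A=E\langle X/p\rangle$ and $U=\mathrm{Sp}\,A$, so that $U(E)=p\cO$ and the
inclusion $\cO[[X]]\subset A$ is continuous. The next proposition collects
standard facts about the eigencurve.

\begin{prop}\label{family}
For $E$ large enough, there exist
\begin{itemize}
\item a free $\cO[[X]]$-module $\sV^\circ$ of rank two with a continuous action
of $G_{\Q,Np\infty}$,
\item a unit $\boldsymbol{\alpha}\in A^\times$ and a function
$\mathbf{L}\in\sO(U\times\sX)$,
\item a set $Y=\{0,y_1,y_2,\dots\}\subset p\cO$ of distinct points with
$y_n\to0$, and for each $y\in Y$ a refinement
$\ff_y=(f_y,\boldsymbol{\alpha}_y)$ of a newform of level $N$,
\end{itemize}
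such that $\ff_0=\ff$, each $\ff_{y_n}$ has small slope, and for all $y\in Y$
\[
\sV^\circ_y[1/p]\simeq V_{f_y}^*
\qquad\text{and}\qquad
\mathbf{L}_y\in E^\times\cdot\Lan(\ff_y)\subset\sH .
\]
\end{prop}

\begin{proof}
Since $V_f|G_{\Qp}$ is indecomposable, the eigencurve of tame level $N$ is
\'etale over weight space at the point $\ff$ \cite[\S2]{Bel}. A small
neighborhood of this point is therefore a closed disc
$\mathrm{Sp}\,E\langle X\rangle$ in weight space, with $\ff$ at $X=0$. Let
$\boldsymbol{\alpha}$ be the $U_p$-eigenvalue. After shrinking the disc we may
assume three things. First, $\boldsymbol{\alpha}$ has constant valuation $k-1$.
Second, as $V_f$ is absolutely irreducible, the Galois pseudocharacter is the
trace of a continuous representation \cite[\S5]{CM}; let
$\rho:G_{\Q,Np\infty}\to\mathrm{GL}_2(E\langle X\rangle)$ be its dual. Third, by
\cite[Theorem 3]{Bel}, there is an analytic function $\mathbf{L}$ on the product
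of the disc with $\sX$ which specializes at each refined newform of level $N$ to
a nonzero constant multiple of its analytic $p$-adic $L$-function.

Conjugate $\rho$ by a constant matrix so that $\rho_0$ takes values in
$\mathrm{GL}_2(\cO)$. The entries of $\rho$ are uniformly bounded, by
compactness. After a substitution $X\mapsto p^mX$ with $m$ large they therefore
lie in $\cO\langle X\rangle\subset\cO[[X]]$. This defines $\sV^\circ$, and we
restrict $\boldsymbol{\alpha}$ and $\mathbf{L}$ to the subdisc $U$.

For the $y_n$, take the points of weight $k'=k+(p-1)p^n$ with $n$ large, and
renumber them. Their slope $k-1$ is less than $(k'-2)/2$, so they are classical
\cite{Col}, old at $p$, and of small slope. They are cuspidal and new of tame
level $N$, because absolute irreducibility is an open condition and the tame
conductor of $\rho_y$ is lower semicontinuous in $y$.
\end{proof}

We fix these data, identify $\sV^\circ_y[1/p]$ with $V_{f_y}^*$ for $y\in Y$,
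and put $\sV=\sV^\circ\otimes_{\cO[[X]]}A$.

\subsection{Crystalline periods}

Let $\sR_A$ be the Robba ring over $A$. Its elements are the analytic functions
on $U\times\{s\leq|\pi|<1\}$, for varying $s<1$. The functor $\Drig$ takes
representations of $G_{\Qp}$ on finite free $A$-modules to
$(\varphi,\Gamma)$-modules over $\sR_A$, compatibly with duals and with
specialization \cite{BC,KPX}. We quote two general results of Kedlaya, Pottharst
and Xiao.

\begin{thm}[{\cite[main theorem and Corollary 4.4.11]{KPX}}]\label{kpx}
\leavevmode
\begin{enumerate}
\item[\textup{i.}] For any $(\varphi,\Gamma)$-module $M$ over $\sR_A$, the
cohomology groups $H^i(M)$ of its Herr complex are finitely generated over $A$.
Here $H^0(M)=M^{\Gamma=1,\varphi=1}$.
\item[\textup{ii.}] There is a natural map
$H^1_\Iw(\Qp,\sV)\to\Drig(\sV)^{\psi=1}$ which is compatible, under
specialization at any point of $U$, with Fontaine's embedding.
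\end{enumerate}
\end{thm}

The following lemma goes back to Kisin \cite{Kis}, and in this form is due to
\cite{KPX} and Liu \cite{Liu}. Over a disc the proof is short, so we include it.

\begin{lem}\label{period}
There is an element $v\in\Drig(\sV^*)^{\Gamma=1,\,\varphi=\boldsymbol{\alpha}}$
such that $v_y$ is a basis of $D_{\ff_y}$ for every $y\in Y$.
\end{lem}

\begin{proof}
Let $M$ be $\Drig(\sV^*)$ with $\varphi$ replaced by
$\boldsymbol{\alpha}^{-1}\varphi$. It is torsion-free over $A$, so
multiplication by $X-y$ gives, for $y\in Y$, an exact sequence
\[
0\to H^0(M)/(X-y)\to D_{\ff_y}\to H^1(M)[X-y]\to0 .
\]
The ring $A$ is a principal ideal domain. By Theorem \ref{kpx}.i, $H^0(M)$ is
free of finite rank and the last term vanishes for all but finitely many $y$.
Since $Y$ is infinite, $H^0(M)$ has rank one. The first map is injective for
every $y\in Y$, so any generator $v$ of $H^0(M)$ will do.
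\end{proof}

\section{A big cohomology class}

\subsection{Iwasawa cohomology of the family}

Put $R=\Lambda[[X]]$. For $y\in p\cO$ write
\[
H^i=H^i_\Iw(\Q,\sV^\circ),\qquad H^i(y)=H^i_\Iw(\Q,\sV^\circ_y).
\]
These are compact $R$-modules, and $a\in R$ acts on $H^i(y)$ through its
specialization $a_y\in\Lambda$. Multiplication by $X-y$ on $\sV^\circ$ gives
exact sequences
\begin{equation}\label{eq:spec}
0\to H^i/(X-y)H^i\to H^i(y)\to H^{i+1}[X-y]\to0 .
\end{equation}
Taking $y=0$, Theorem \ref{rank} and Nakayama's lemma for compact modules show
that $H^1$ and $H^2$ are finitely generated over $R$.

\subsection{A substitute for the big zeta element}

\begin{prop}\label{class}
There exist $c\in H^1$ and $a\in R$, with $a_0\neq0$, such that
\[
a_y\,H^1(y)\subset\Lambda\,c_y\qquad\text{for every }y\in p\cO .
\]
\end{prop}

\begin{proof}
We use the following remark twice. If $M$ is a finitely generated $R$-module and
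$M/XM$ is $\Lambda$-torsion, then $M$ is killed by some $b\in R$ with
$b_0\neq0$. Indeed, the localization of $M$ at the prime ideal $XR$ vanishes by
Nakayama's lemma.

By \eqref{eq:spec} and Theorem \ref{rank}, the remark applies to $H^2$. Let
$d\in R$ kill $H^2$, with $d_0\neq0$. By \eqref{eq:spec} again, the image of
$H^1$ in $H^1(y)$ contains $d_yH^1(y)$ for every $y$. As $H^1(0)$ has rank one,
we can in particular choose $c\in H^1$ such that $H^1(0)/\Lambda c_0$ is
torsion.

Now put $M=H^1/Rc$. Then $M/XM$ embeds in $H^1(0)/\Lambda c_0$, so the remark
gives $b\in R$ with $b_0\neq0$ and $bH^1\subset Rc$. If $z\in H^1(y)$, then
$d_yz$ lifts to $H^1$, and hence $b_yd_yz\in\Lambda c_y$. Take $a=bd$.
\end{proof}

\section{Application to \texorpdfstring{$p$-adic $L$}{p-adic L}-functions}

\subsection{Continuity of the regulator}\label{ss:reg}

Fix $v$ as in Lemma \ref{period}, and $c$ and $a$ as in Proposition
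\ref{class}. For $y\in Y$ put
\[
F_y=\Log_{v_y}(c_y)\in\sH .
\]

\begin{lem}\label{cont}
The functions $F_{y_n}$ converge to $F_0$ in $\sH$.
\end{lem}

\begin{proof}
Restrict $c$ to $G_{\Qp}$ and extend scalars to $A$. By Theorem \ref{kpx}.ii we
obtain an element of $\Drig(\sV)^{\psi=1}$, which we still call $c$. Set
\[
\Phi=\langle(1-\varphi)c,v\rangle\in\sR_A .
\]
This is an analytic function on $U\times\{s\leq|\pi|<1\}$ for some $s$, so
$|\Phi_{y_n}-\Phi_0|_r\to0$ for every $r\in[s,1)$. By \eqref{eq:log} we have
$\Phi_y=\sM(F_y)\in\sR_E^+$ for $y\in Y$. The norms $|\cdot|_r$ with $r\geq s$
define the topology of $\sR_E^+$, and $\sM^{-1}$ is continuous.
\end{proof}

\subsection{Passage to the critical slope point}

We need two elementary lemmas. The first says that divisibility survives in a
limit.

\begin{lem}\label{limit}
Suppose that $g_n\to g\neq0$ and $h_n\to h$ in $\sH$. If $g_n$ divides $h_n$ for
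every $n$, then $g$ divides $h$.
\end{lem}

\begin{proof}
Write $h_n=Q_ng_n$. For each $r$ we have $|g_n|_r\to|g|_r>0$, and so
\[
|Q_n-Q_m|_r=\frac{|h_ng_m-h_mg_n|_r}{|g_n|_r\,|g_m|_r}\longrightarrow0
\qquad(m,n\to\infty).
\]
Thus $Q_n$ converges to some $Q\in\sH$, and $h=Qg$.
\end{proof}

The second compares $\ff$ with the ordinary refinement of $f$. This device is
familiar from the study of zeros of $p$-adic $L$-functions; compare
\cite[\S3]{Pol} and \cite[Corollary 1]{Bel}, and see \cite{LZ} for finer
results. For $m\geq1$ let $\eta_m$ be the character in our component with
$\eta_m(1+p)=\zeta_{p^m}$. It has conductor $p^{m+1}$ and lies on the circle
$|T|=r_m$.

\begin{lem}\label{growth}
There is a $\delta>0$ such that $|\Lalg(\ff)(\eta_m)|\geq\delta\,p^{m(k-1)}$ for
all large $m$. In particular $\Lalg(\ff)\neq0$ in $\sH$.
\end{lem}

\begin{proof}
The second root $\beta=\varepsilon(p)p^{k-1}/\alpha$ is a $p$-adic unit, so
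$L_\beta=\Lan(f,\beta)$ is bounded. We have $L(k-1,f\otimes\eta^{-1})\neq0$ for
all but finitely many $\eta$ of $p$-power conductor. For $k=2$ this is
Rohrlich's theorem \cite{Roh}; for $k\geq3$ it holds because
$L(s,f\otimes\eta^{-1})$ has no zeros with $\mathrm{Re}(s)\geq(k+1)/2$
\cite{JS}. Our component contains infinitely many characters $t^{k-2}\eta$, so
$L_\beta\neq0$ by \eqref{eq:int}. Hence $|L_\beta(\eta_m)|$ tends to a positive
limit. Applying \eqref{eq:int} to both refinements gives
\[
\Lalg(\ff)(\eta_m)=(\beta/\alpha)^{m+1}L_\beta(\eta_m),
\]
and $|\beta/\alpha|=p^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Let $y\in Y$. Kato's class $\mathbf{z}_{f_y}$ lies in $H^1(y)[1/p]$, so
$a_y\mathbf{z}_{f_y}\in\Lambda[1/p]\,c_y$ by Proposition \ref{class}. Apply
$\Log_{v_y}$. Since $v_y$ and $v_{\ff_y}$ are bases of the same line,
\eqref{eq:alg} gives
\begin{equation}\label{eq:key}
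a_y\,\Lalg(\ff_y)=q(y)\,F_y\qquad\text{for some }q(y)\in\Lambda[1/p].
\end{equation}
We need no information on how $q(y)$ depends on $y$. At $y=0$ the left side is
nonzero by Lemma \ref{growth}, so $F_0\neq0$ and $q:=q(0)\neq0$.

At $y=y_n$ the slope is small, so $\Lalg(\ff_{y_n})=\Lan(\ff_{y_n})$, and this
is a nonzero constant multiple of $\mathbf{L}_{y_n}$. Thus $F_{y_n}$ divides
$a_{y_n}\mathbf{L}_{y_n}$. We have
$a_{y_n}\mathbf{L}_{y_n}\to a_0\mathbf{L}_0$ because $a\mathbf{L}$ is analytic
in both variables, and $F_{y_n}\to F_0$ by Lemma \ref{cont}. By Lemma
\ref{limit}, $F_0$ divides $a_0\mathbf{L}_0$, and hence divides $a_0\Lan(\ff)$.
Multiplying by $q$ and using \eqref{eq:key} at $y=0$, we find that
$a_0\Lalg(\ff)$ divides $a_0\,q\Lan(\ff)$. As $\sH$ is a domain, we may cancel
$a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{div} we can write
\[
q\,\Lan(\ff)=Q\,\Lalg(\ff)
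\]
with $0\neq q\in\Lambda[1/p]$ and $Q\in\sH$. The function $\Lan(\ff)$ has order
at most $k-1$, so Lemma \ref{growth} gives, for large $m$,
\[
|Q|_{r_m}=\frac{|q|_{r_m}\,|\Lan(\ff)|_{r_m}}{|\Lalg(\ff)|_{r_m}}
\leq\frac{O(p^{m(k-1)})}{\delta\,p^{m(k-1)}}=O(1).
\]
Hence $Q$ is bounded. For large $m$, the two $L$-functions take the same nonzero
value at $\eta_m$, by \eqref{eq:int} and Lemma \ref{growth}. So the bounded
function $Q-q$ vanishes at infinitely many points, and $Q=q$. Cancelling $q$
gives $\Lan(\ff)=\Lalg(\ff)$ on our component of $\sX$, which was arbitrary.
\end{proof}

\end{document}
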